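\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\tn}{\vert\hspace{-.3mm}\vert\hspace{-.3mm}\vert}

\title{On the critical order of summability of Fourier series\\ on Coxeter groups and relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\'edos and Conti proved that Fourier series in the reduced twisted $C^*$-algebra of a Coxeter group or a hyperbolic group are Abel--Poisson summable. We determine the exact order of summability. The Riesz means of order $\delta>0$ converge for every element if and only if $\delta>k$, where $k$ is the largest integer such that the group contains a direct product of $k$ nonabelian free groups. This holds for all finitely generated Coxeter groups with their standard length, and for all groups hyperbolic relative to virtually abelian subgroups, with any word length. The condition $\delta>k$ is necessary in every finitely generated group. We also show that a Coxeter group admits Abel--Poisson summation for all of its word lengths exactly when it does not contain $\F_2\times\Z$.
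\end{abstract}

\section{Introduction}

In classical Fourier analysis, Abel--Poisson summability is the weakest in a scale of properties. One usually asks for more, namely for the orders $\delta$ such that the Riesz means of order $\delta$ of every continuous function converge uniformly. On the circle every $\delta>0$ will do. For spherical summation on $\T^N$ the condition is Bochner's $\delta>(N-1)/2$. We study the same question on noncommutative discrete groups.

Let $G$ be a finitely generated group, $L$ a word length on $G$ and $\sigma\in Z^2(G,\T)$. An element $x$ of the reduced twisted group $C^*$-algebra $C^*_r(G,\sigma)$ has a Fourier series $\sum_g\widehat x(g)\Lambda_\sigma(g)$. B\'edos and Conti \cite[Theorem 5.9, Example 5.10, Theorem 5.12]{BC} showed that
$$\sum_{g\in G}r^{L(g)}\,\widehat x(g)\Lambda_\sigma(g)\longrightarrow x\qquad(r\to1^-)$$
in two main cases: $G$ is a Coxeter group with its standard length, or $G$ is hyperbolic and $L$ is any word length. Both the series and the limit converge in operator norm. When this is so for all $x$, we say that \emph{Abel--Poisson summation holds} for $(G,\sigma,L)$. Some hypothesis on the group is needed, as $C^*_r(SL_3(\Z))$ fails the Banach space approximation property \cite{SL}.

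The \emph{Riesz means of order} $\delta>0$ are the finite sums
$$S_R^\delta(x)=\sum_{L(g)<R}\Big(1-\frac{L(g)}R\Big)^\delta\,\widehat x(g)\Lambda_\sigma(g).$$
The Abel--Poisson means are averages of these over $R$. Let $k(G)$ be the supremum of the integers $k\ge0$ such that $G$ contains the direct product $\F_2^k$ of $k$ free groups of rank two. Our main result is the following.

\begin{theorem}\label{main}
Assume that either
\begin{itemize}
\item[a)] $G$ is a finitely generated Coxeter group and $L$ is its standard length, or
\item[b)] $G$ is finitely generated and hyperbolic relative to a finite family of virtually abelian subgroups, and $L$ is any word length.
\end{itemize}
Let $\sigma\in Z^2(G,\T)$ and $\delta>0$. Then $S^\delta_R(x)\to x$ in operator norm as $R\to\infty$, for all $x\in C^*_r(G,\sigma)$, if and only if
$$\delta>k(G).$$
Moreover, Abel--Poisson summation holds for $(G,\sigma,L)$.
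\end{theorem}

Case b) contains the hyperbolic groups, the virtually abelian groups, the limit groups and the fundamental groups of real hyperbolic manifolds of finite volume. In that case $k(G)\le1$. For Coxeter groups $k(G)$ takes every nonnegative integer value. The necessity of the condition is a general fact.

\begin{theorem}\label{lower}
Let $G$ be any finitely generated group, $L$ any word length and $\sigma\in Z^2(G,\T)$. If $0<\delta\le k(G)$, then $\sup_{R\in\N}\|S_R^\delta(x)\|=\infty$ for some $x\in C^*_r(G,\sigma)$.
\end{theorem}

In \cite{BC} the generating set is arbitrary for hyperbolic groups, but is fixed for Coxeter groups. We determine when the latter restriction can be removed.

\begin{theorem}\label{all}
Let $W$ be a finitely generated Coxeter group and $\sigma\in Z^2(W,\T)$. The following are equivalent:
\begin{itemize}
\item[i)] Abel--Poisson summation holds for $(W,\sigma,L)$ for every word length $L$.
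\item[ii)] $W$ does not contain $\F_2\times\Z$.
\item[iii)] $W$ is hyperbolic relative to virtually abelian subgroups.
\end{itemize}
\end{theorem}

Nor can ``abelian'' be replaced by ``nilpotent'' in Theorem \ref{main}: Abel--Poisson summation fails for the integer Heisenberg group with its usual word length (Example \ref{heis}).

\medskip
We now describe the closest earlier work. For hyperbolic groups, Ozawa \cite{Oz} proved that $\|z^L\|_{cb}\le C|1-z|/(1-|z|)$ for $|z|<1$. This implies the sufficiency of $\delta>1$ for these groups. Mei and de la Salle \cite{MS} treat more general radial multipliers on them, including the Fej\'er and Bochner--Riesz multipliers on free groups.

For Coxeter groups, bounds on $z^L$ and other radial multipliers have been obtained from actions on products of trees \cite{Jan,Fen} and on CAT(0) cube complexes \cite{GH,Miz,Ver}. The orders of summability that they yield grow with the number of trees or with the dimension, and these can be arbitrarily large when $k(G)=1$. The groups in case b) are weakly amenable by \cite{GRT}. That proof uses a cusped space, whose metric is in general not equivalent to a word metric.

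Our main estimate (Proposition \ref{key}) is an analogue of Ozawa's, with exponent $k(G)$ up to logarithmic factors. We follow the common idea of \cite{Oz,Miz} and expand a kernel according to the place where two paths from the identity separate. The new point is to treat each flat stretch of a path as a single step, at a logarithmic cost. The piecewise linearity of word lengths on virtually abelian groups goes back to Benson \cite{Ben}. For the lower bounds we test multipliers on radial elements, as Bo\.zejko and Fendler \cite{BF} did for partial sums on free groups.

\section{Preliminaries}

We write $d(x,y)=L(x^{-1}y)$. The closed $r$-neighbourhood of a point or a set $X$ is $B(X,r)$. The letters $C,c$ denote positive constants which may change from line to line.

\subsection{On multipliers}

For $\varphi:G\to\mathbb C$, let $\tn\varphi\tn$ be the norm of the map $\Lambda_\sigma(g)\mapsto\varphi(g)\Lambda_\sigma(g)$ on $C_r^*(G,\sigma)$. By \cite[Proposition 4.3]{BC}, its completely bounded norm $\|\varphi\|_{cb}$ is independent of $\sigma$, and equals the Schur multiplier norm of the kernel $\varphi(x^{-1}y)$.

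For a kernel $K$ on $X\times Y$ we write $K\prec(\omega,\omega')$ if there are vectors in a Hilbert space such that
$$K(x,y)=(\xi(x),\eta(y)),\qquad\|\xi(x)\|^2\le\omega(x),\qquad\|\eta(y)\|^2\le\omega'(y).$$
We write $K\prec\omega$ when $\omega'=\omega$. The Schur norm of $K$ is the least constant $C$ with $K\prec C$ \cite[Theorem 5.1]{Pis}. By taking direct sums and tensor products, one sees that the weights add when kernels are added, and multiply when kernels are multiplied.

Throughout Sections 3 and 4, $w$ is a complex number with real part $t\in(0,1]$, and
$$z=e^{-w},\qquad\theta=|w|,\qquad\kappa=\theta/t\ge1,\qquad\ell=1+\log\kappa .$$
Constants never depend on $w$. We will use the elementary inequality
\begin{equation}\label{tel}
\min(1,\theta a)\le2\kappa\,(1-e^{-2ta})\qquad(a\ge0).
\end{equation}

\subsection{On Coxeter groups}

Our general reference is \cite{AB}. Let $(W,S)$ be a Coxeter system with $S$ finite. We identify walls with reflections. For a wall $H$, let $H^+$ be its half-space not containing $e$, and $H^-$ the other one. Set $I(x)=\{H:x\in H^+\}$. For the standard length we have $d(x,y)=|I(x)\triangle I(y)|$.

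Write $H<H'$ if $H'^+\subsetneq H^+$. Two distinct walls \emph{cross} if their product has finite order. Two distinct walls of $I(x)$ cross exactly when they are incomparable.

A \emph{parabolic subgroup} is a conjugate $P=gW_Jg^{-1}$ with $J\subseteq S$. Its walls are those which separate two points of the residue $gW_J$. Intersections of parabolic subgroups are parabolic, so every set $A$ of walls has a parabolic closure ${\rm Pc}(A)$. We count the infinite dihedral group as irreducible affine. We need three more facts.

\begin{itemize}
\item[(C1)] The walls can be given finitely many colours so that walls of the same colour do not cross. One may take the orbits of a torsion-free normal subgroup of finite index \cite{DJ}.
\item[(C2)] An infinite irreducible Coxeter group which is not affine contains $\F_2$ \cite{dH}.
\item[(C3)] (Grid Lemma \cite[Lemma 2.8]{CM}.) There is $N_0=N_0(W,S)$ with the following property. Let $A,B$ be finite chains of at least $2N_0+3$ walls each, such that every wall of $A$ crosses every wall of $B$. Let $A',B'$ be obtained by deleting the first $N_0$ and the last $N_0$ walls. Then either ${\rm Pc}(A)$ is irreducible affine, or ${\rm Pc}(A')$ and ${\rm Pc}(B')$ commute.
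\end{itemize}

\subsection{On relatively hyperbolic groups}

Let $(G,L)$ be as in case b). We may assume that the family of peripheral subgroups is nonempty, by adding the trivial subgroup. Their left cosets are the \emph{peripheral cosets}. We use the following properties of the Cayley graph, which hold for every finite generating set.

\begin{itemize}
\item[(R1)] There is an integer $D\ge1$, and each geodesic carries a set of vertices, called \emph{transition points} and including its endpoints, with two properties. Consecutive transition points lie in $B(P,D)$ for a common peripheral coset $P$. In a geodesic triangle, each transition point of one side is within $D$ of a transition point of another side. (See \cite[Section 8, especially Proposition 8.13]{Hr} and \cite[Theorem 3.26]{Os}.)
\item[(R2)] For each $r$ there is $r'$ such that the following holds for all peripheral cosets $P\ne P'$. A geodesic with endpoints in $B(P,r)$ lies in $B(P,r')$. If $u\in B(P,r)\cap B(P',r)$, then every geodesic from $B(P,r)$ to $B(P',r)$ meets $B(u,r')$. (See \cite{DS1,Sis}. Such a geodesic passes near the projection of $P'$ to $P$, which has uniformly bounded diameter.)
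\end{itemize}

Recall also that $G$ contains $\F_2$ unless it is virtually abelian, and that elements of infinite order have virtually abelian centralizers.

\section{Multipliers on free abelian groups}

A subset of $\Z^n$ is \emph{semilinear} if it is a finite union of sets
$$Q=\{v_0+m_1v_1+\dots+m_rv_r:m_j\in\Z_{\ge0}\}.$$
The semilinear sets are the rational subsets of $\Z^n$, and also the sets definable in $(\Z,+,\le)$ \cite{GS}. The union may always be taken disjoint, with $v_1,\dots,v_r$ linearly independent in each $Q$ \cite{ES}.

\begin{definition}
A function $f:\Z^n\to\Z$ is \emph{admissible} if it is Lipschitz, tends to $+\infty$ at infinity, and has a semilinear graph.
\end{definition}

Let $f$ be admissible. Apply the decomposition above to the graph of the map $h\mapsto(f(h),f(h+e_1),\dots,f(h+e_n))$. The projection of this graph to $\Z^n$ is injective, so the projected periods remain independent. We obtain a finite partition of $\Z^n$ into sets $Q$ as above, on each of which
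$$f\Big(v_0+\sum m_jv_j\Big)=c_0+\sum c_jm_j,\qquad c_1,\dots,c_r>0.$$
The differences $f(h+e_i)-f(h)$ are bounded and affine on $Q$, hence constant on $Q$. We also see that $f(h)\ge c|h|-C$.

\begin{lemma}\label{four}
If $f$ is admissible, then
$$\int_{[-\pi,\pi]^n}\Big(1+\frac{|\xi|}\theta\Big)^{3/4}\,\big|\widehat{z^f}(\xi)\big|\,d\xi\le C\ell^n.$$
\end{lemma}

\begin{proof}
Let $F_Q$ be the Fourier transform of $\one_Qz^f$. Summing geometric series gives
$$|F_Q(\xi)|\le C\prod_{j=1}^r|1-z^{c_j}e^{-iv_j\cdot\xi}|^{-1}.$$
Complete the $v_j\cdot\xi$ to a system of linear coordinates and integrate in each of them. This shows that the integral of $|F_Q|$ over the part of the cube where $|\xi|\le s$ is at most $C\log^n(2+s/t)$.

On each $Q$, the function $z^{f(h+e_i)}-z^{f(h)}$ equals $z^{f(h)}$ times a constant of size $O(\theta)$. Since $\max_j|e^{i\xi_j}-1|\ge c|\xi|$ on the cube, it follows that
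$$\big|\widehat{z^f}(\xi)\big|\le C(1+|\xi|/\theta)^{-1}\sum_Q|F_Q(\xi)|.$$
Splitting the cube at the radii $2^j\theta$, $j\ge0$, we bound the integral in the statement by $C\sum_j2^{-j/4}\log^n(2+2^j\kappa)\le C\ell^n$.
\end{proof}

A long geodesic may cross many short flat stretches. We therefore need a version of this estimate in which a short stretch costs little.

\begin{lemma}\label{flat}
Let $f$ be admissible and set $\mu(h)=\min(1,\theta(1+|h|))$. Then, as kernels on $\Z^n\times\Z^n$,
$$z^{f(h'-h)}\prec C\ell^n,\qquad E(h,h'):=z^{f(h'-h)}-z^{f(-h)+f(h')}\prec C\ell^n\mu .$$
\end{lemma}

\begin{proof}
The first assertion follows from Lemma \ref{four} by Fourier inversion. For $i\ge0$, set $X_i=\{h:2^{-i-1}<\mu(h)\le2^{-i}\}$. We claim that for $i\ge j$ the Schur norm of $E$ on $X_i\times X_j$ is at most
\begin{equation}\label{block}
C\ell^n\,2^{-3i/4-j/4}.
\end{equation}
For $i=0$ this follows from the first assertion. Let $i\ge1$, so that $1+|h|\le r:=2^{-i}/\theta$ on $X_i$. Write
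$$E(h,h')=\big(z^{f(h'-h)}-z^{f(h')}\big)+\big(1-z^{f(-h)}\big)z^{f(h')}.$$
The last term has rank one and norm $O(2^{-i})$. For the first one, note that for any $\varphi\in\ell^1(\Z^n)$, Fourier inversion bounds the Schur norm of $\varphi(h'-h)-\varphi(h')$ on $X_i\times\Z^n$ by
\begin{equation}\label{mod}
Cr^{3/4}\int|\xi|^{3/4}\,|\widehat\varphi(\xi)|\,d\xi .
\end{equation}
If $j=0$, we take $\varphi=z^f$, and Lemma \ref{four} gives \eqref{block}.

If $j\ge1$, set $\rho=2^{-j}/\theta$. We may assume $X_j\neq\emptyset$, so $\rho\ge1$. On the block we have $|f(h'-h)|,|f(h')|\le C_1\rho$. Fix $\chi\in C_c^\infty(\R)$ equal to $1$ on $[-C_1,C_1]$, and put $b(s)=2^j(e^{-w\rho s}-1)\chi(s)$. As $|w\rho|=2^{-j}$, each derivative of $b$ is bounded independently of $w$ and $j$. Hence
$$b(s)=\int_\R\beta(\eta)e^{-(1+i\eta)s}\,d\eta\qquad\text{with }|\beta(\eta)|\le C(1+|\eta|)^{-3}.$$
Lemma \ref{four}, with $(1+i\eta)/\rho$ in place of $w$, gives
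$$\int|\xi|^{3/4}\big|\widehat{b(f/\rho)}(\xi)\big|\,d\xi\le C\rho^{-3/4}.$$
The function $\varphi=2^{-j}b(f/\rho)$ agrees with $z^f-1$ at $h'-h$ and at $h'$. For this function \eqref{mod} is at most $C2^{-j}(r/\rho)^{3/4}$, which proves \eqref{block}.

The case $j\ge i$ is symmetric. Thus $E(h,h')\mu(h)^{-1/2}\mu(h')^{-1/2}$ has Schur norm at most $C\ell^n2^{-|i-j|/4}$ on $X_i\times X_j$. Blocks with a fixed value of $i-j$ have disjoint rows and disjoint columns, so their sum obeys the same bound. It remains to sum over $i-j$.
\end{proof}

\section{Twisted multipliers and complex Poisson kernels}

This section is devoted to the following estimate.

\begin{proposition}\label{key}
Let $(G,L)$ be as in Theorem \ref{main} and $k=k(G)$. There are constants $C,m$ such that
$$\|e^{-wL}\|_{cb}\le C\,\kappa^k(1+\log\kappa)^m,\qquad\kappa=\frac{|w|}{{\rm Re}\,w},$$
whenever $0<{\rm Re}\,w\le1$.
\end{proposition}

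\subsection{Coxeter groups}

Fix a colouring as in (C1), with $m$ colours. The walls smaller than a wall $H$ and of the same colour form a finite chain. The largest one, if there is any, is the \emph{parent} of $H$. In this way each colour class becomes a forest.

\begin{definition}
A wall is \emph{straight} if it has a parent and a grandparent, and the three walls lie in a common irreducible affine parabolic subgroup. Otherwise it is \emph{turning}.
\end{definition}

\begin{lemma}\label{walls}
1) A wall has at most one straight child.

\noindent 2) If $p<p'<p''$ are turning walls of the same colour, then they lie in no irreducible affine parabolic subgroup, and ${\rm Pc}(\{p,p',p''\})$ contains $\F_2$.
\end{lemma}

\begin{proof}
1) Suppose $H_1\ne H_2$ are straight children of $H$, with affine parabolic subgroups $P_1,P_2$. The parabolic subgroup $P_1\cap P_2$ contains $H$ and its parent, so it is infinite. Proper parabolic subgroups of an irreducible affine group are finite, whence $P_1=P_2$. As $H,H_1,H_2$ do not cross, they are parallel hyperplanes in the Euclidean Coxeter complex of $P_1$. But the half-spaces $H^-,H_1^+,H_2^+$ are pairwise disjoint, which is impossible for three parallel hyperplanes.

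2) If a parabolic subgroup contains $p$ and $p''$, its residue meets both $p^-$ and $p''^+$. So the subgroup contains every wall between $p$ and $p''$, in particular the parent and the grandparent of $p''$. As $p''$ is turning, the subgroup is not irreducible affine. The products of two of $p,p',p''$ have infinite order, so their parabolic closure is infinite and irreducible. Now apply (C2).
\end{proof}

A turning wall $p$, its straight child, the straight child of the latter, and so on, form the \emph{run} of $p$. The runs partition the set of walls. The set $I(x)$ meets the run of $p$ in an initial segment, whose cardinality we denote by $n_p(x)$. Let $T(x)$ be the set of turning walls in $I(x)$. Then $n_p(x)>0$ exactly when $p\in T(x)$, and
$$d(x,y)=\sum_p|n_p(x)-n_p(y)|.$$

The next lemma is the place where $k$ enters.

\begin{lemma}\label{count}
For all $x\in W$ and all numbers $\omega_p\in[0,1]$, $p\in T(x)$, we have
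$$\sum_A\ \prod_{p\in A}\omega_p\le C\Big(1+\sum_p\omega_p\Big)^k,$$
where $A$ ranges over the antichains of $T(x)$.
\end{lemma}

\begin{proof}
If $k=0$, Lemma \ref{walls} gives $|T(x)|\le2m$ and we are done. Let $k\ge1$ and $M=2N_0+2$.

For crossing walls $p,q\in T(x)$, draw an arrow $p\to q$ if $q$ is one of the $M$ largest walls of its colour in $T(x)$ which cross $p$. At most $mM$ arrows leave any wall.

Suppose that $p$ and $q$ cross and that there is no arrow between them in either direction. Then each has at least $M$ successors of its own colour in $T(x)$. Let $\mathcal C(p)$ consist of $p$ and its first $M$ such successors, and define $\mathcal C(q)$ likewise. The members of a chain which are incomparable with a given wall form an interval. So $p$ crosses all of $\mathcal C(q)$, and $q$ crosses all of $\mathcal C(p)$. It follows that every $p'\in\mathcal C(p)$ crosses every $q'\in\mathcal C(q)$. Indeed, $p'<q'$ would give $p<q'$, and $q'<p'$ would give $q<p'$.

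Let $P_p$ be the parabolic closure of the three middle walls of $\mathcal C(p)$. By (C3) and Lemma \ref{walls}, the groups $P_p$ and $P_q$ commute, and each contains $\F_2$. Pairwise commuting copies of $\F_2$ generate their direct product. Hence an antichain with no arrows between its members has at most $k$ elements.

Now let $A$ be any antichain. It has at most $m$ elements. In the directed graph induced on $A$, choose one vertex from each strongly connected component which receives no arrow from the other components. This gives a set $B\subseteq A$ with no arrows between its members, so $|B|\le k$. Every element of $A$ is reached from $B$ along at most $m$ arrows. Thus a given $B$ arises from a bounded number of antichains $A$. Since $\prod_A\omega_p\le\prod_B\omega_p$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key} in case a)]
For an antichain $A$ of turning walls and a turning wall $p$, write $p<A$ (resp.\ $p\le A$) if $p<q$ (resp.\ $p\le q$) for some $q\in A$. Set $a_p=z^{-2\min(n_p(x),n_p(y))}$. Expand $\prod(1+(a_p-1))$ as a sum over subsets, and group the subsets by their set $A$ of maximal elements. As $T(x)\cap T(y)$ is a lower set among the turning walls, this gives
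$$\prod_pa_p=\sum_{A\subseteq T(x)\cap T(y)}\ \prod_{p\in A}(a_p-1)\prod_{p<A}a_p .$$
Multiplying by $z^{L(x)+L(y)}$, we get $z^{d(x,y)}=\sum_AK_A(x,y)$. Here $K_A(x,y)=0$ unless $A\subseteq T(x)\cap T(y)$, and in that case
$$K_A(x,y)=z^{r_A(x)+r_A(y)}\prod_{p\in A}\Big(z^{|n_p(x)-n_p(y)|}-z^{n_p(x)+n_p(y)}\Big)\prod_{p<A}z^{|n_p(x)-n_p(y)|},$$
where $r_A(x)=\sum_{p\not\le A}n_p(x)$.

Suppose that $p<p'\le A$, with $p,p'$ of the same colour, and that $A\subseteq T(x)$. The run of $p$ does not pass through the turning wall $p'$. So its members in $I(x)$ are exactly its members below $p'$. Thus $n_p(x)=n_p(y)$, and the factor indexed by $p$ equals $1$. At most one factor of each colour is left. Applying Lemma \ref{flat} with $n=1$ and $f(h)=|h|$ to these factors, we find that $K_A\prec\omega_A$, where
$$\omega_A(x)=C\ell^m\,\one[A\subseteq T(x)]\;e^{-2tr_A(x)}\prod_{p\in A}\min(1,\theta n_p(x)).$$

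Let $s_p(x)$ be the sum of $n_q(x)$ over the turning walls $q>p$ of the colour of $p$. The elements of $A\subseteq T(x)$ have distinct colours, so $r_A(x)\ge\sum_{p\in A}s_p(x)$. Put
$$\omega_p=e^{-2ts_p(x)}\min(1,\theta n_p(x))\le1.$$
By \eqref{tel}, the sum of the $\omega_p$ over one colour is bounded by a telescoping sum, which gives $\sum_p\omega_p\le2m\kappa$. Lemma \ref{count} now yields $\sum_A\omega_A(x)\le C\ell^m\kappa^k$ for all $x$, as required.
\end{proof}

\subsection{Relatively hyperbolic groups}

Let $(G,L)$ be as in case b). Its peripheral subgroups are finitely generated \cite{Os}.

\begin{lemma}\label{semi}
Let $H$ be a peripheral subgroup, or let $H=G$ if $G$ is virtually abelian. Let $A\cong\Z^n$ have finite index in $H$, and let $s,s'\in G$. Then the function $a\mapsto d(s,as')$ on $A$ is admissible.
\end{lemma}

\begin{proof}
It differs from $L|_A$ by a bounded function, so it is Lipschitz and tends to infinity. By (R2), the geodesics from $s$ to the points $as'$ lie in a fixed subgraph $B(H,r')$, on which $A$ acts freely with finite quotient. The set of pairs $(a,j)$ such that this subgraph contains a path of length $j$ from $s$ to $as'$ is therefore a rational subset of $A\times\Z$. Taking the least such $j$ preserves definability in $(\Z,+,\le)$.
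\end{proof}

\begin{proof}[Proof of Proposition \ref{key} in case b)]
If $G$ is virtually abelian, we apply Lemmas \ref{semi} and \ref{flat} on each of the finitely many blocks $As\times As'$, and get the bound $C\ell^n$. Otherwise $k=1$. We then prove the bound $C\kappa\ell^m$, where $m$ is the largest rank of a peripheral subgroup.

For each $x$, fix a geodesic from $e$ to $x$. Let $T(x)$ now denote its set of transition points, ordered by length. Given a pair $(x,y)$, call a point of one of the sets $T(x),T(y)$ \emph{shared} if it is within $D$ of the other set. By (R1), a point which is not shared is within $D$ of a fixed geodesic $[x,y]$. Let $u_*$ and $v_*$ be the last shared points of $T(x)$ and $T(y)$. We treat separately the kernels
$$K_0(x,y)=z^{L(x)+L(y)-2L(u_*)}\qquad\text{and}\qquad K_1(x,y)=z^{d(x,y)}-K_0(x,y).$$

\smallskip\noindent\emph{Step 1: shared points.}
If $u\in T(x)$ is shared and $v\in T(x)$ is not, then
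$$L(x)+L(y)-2L(v)-2D\le d(x,y)\le L(x)+L(y)-2L(u)+2D.$$
So $L(u)\le L(v)+2D$, and the same holds in $T(y)$.

Let $u<u'$ be consecutive shared points of $T(x)$. The points of $T(x)$ between them then lie in $B(u',2D)$. A point $v\in T(y)$ with $L(v)<L(u')-3D$ must be shared. It is thus within $D$ of a shared point of $T(x)$ preceding $u'$, so $L(v)\le L(u)+D$. Hence at most $4D+2$ points of $T(y)$ have length in $[L(u),L(u')]$.

Consider triples $\tau=(u,Q,u')$ with $u,u'\in G$, $L(u)<L(u')$ and $Q\subseteq B(u',2D)$. Define two sets:
\begin{itemize}
\item $X_\tau$ consists of those $x$ for which $u,u'\in T(x)$, and $Q$ is the set of points of $T(x)$ strictly between them;
\item $Y_\tau$ consists of those $y$ for which $B(T(y),D)$ contains $u,u'$ and misses $Q$, and at most $4D+2$ points of $T(y)$ have length in $[L(u),L(u')]$.
\end{itemize}
The triples with $(x,y)\in X_\tau\times Y_\tau$ correspond bijectively to the pairs of consecutive shared points of $T(x)$. Moreover:
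\begin{itemize}
\item[$(*)$] For a given $x$ and a given integer $j$, at most $C$ triples satisfy $x\in X_\tau$ and $L(u)\le j\le L(u')$. The same holds for the sets $Y_\tau$.
\end{itemize}
Indeed, $u$ and $u'$ lie within $D$ of transition points which are a bounded number of places away from the length $j$ in the ordered list.

\smallskip\noindent\emph{Step 2: the kernel $K_0$.}
The point $e$ is shared. Telescoping along the shared points gives
$$K_0(x,y)=z^{L(x)+L(y)}+\sum_\tau\one_{X_\tau}(x)\one_{Y_\tau}(y)\,z^{L(x)+L(y)-2L(u')}\big(1-z^{2L(u')-2L(u)}\big).$$
We have $|1-z^{2a}|\le2\theta\sum_{0\le j<a}e^{-2tj}$. So the term indexed by $\tau$, which has rank one, has a factorization with left weight
$$2\theta\,\one_{X_\tau}(x)\sum_{L(u)<j\le L(u')}e^{-2t(L(x)-j)}$$
and the analogous right weight. Only $j\le L(x)$, resp.\ $j\le L(y)+D$, can occur. By $(*)$ we get $K_0\prec1+C\theta/t\le C\kappa$.

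\smallskip\noindent\emph{Step 3: localizing $K_1$.}
The point $u_*$ is within $D$ of some $v\in T(y)$, and $L(v)\le L(v_*)\le L(u_*)+D$. Hence $d(u_*,v_*)\le3D$. For fixed $u\in G$ we have
$$\one[u_*=u]=\one[u\in T(x)]\,\one[u\in B(T(y),D)]-\sum_{\tau=(u,Q,u')}\one_{X_\tau}(x)\one_{Y_\tau}(y).$$
By $(*)$ this kernel has Schur norm at most $C$. By symmetry, so does $\one[v_*=v]$.

For $u\in T(x)$, let $u^+$ be the next point of $T(x)$, with $u^+=x$ if $u=x$. Put
$$\omega_u(x)=e^{-2t\,d(u^+,x)}\min\big(1,\theta(1+d(u,u^+))\big),$$
and put $\omega_u(x)=0$ if $u\notin T(x)$. By \eqref{tel} we have $\sum_u\omega_u(x)\le C\kappa$. It therefore suffices to show, for fixed $u,v$ with $d(u,v)\le3D$, that
\begin{equation}\label{loc}
\one[u_*=u,\ v_*=v]\;K_1\prec\big(C\ell^m\omega_u,\,C\ell^m\omega_v\big).
\end{equation}
In proving this we may split the rows and the columns into a bounded number of classes. We may also replace $K_1$ by any kernel which agrees with it where $u_*=u$ and $v_*=v$.

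\smallskip\noindent\emph{Step 4: proof of \eqref{loc}.}
Let $u_*=u$ and $v_*=v$. There are points $p\in B(u^+,D)$ and $q\in B(v^+,D)$ on $[x,y]$. If $q$ precedes $p$, then
$$d(p,q)=d(x,p)-d(x,q)\le L(v^+)-L(u^+)+2D.$$
Symmetrically, $d(p,q)\le L(u^+)-L(v^+)+2D$. So $d(p,q)\le2D$, and we replace $q$ by $p$. In all cases,
\begin{equation}\label{cut}
d(x,y)=\min\{d(x,p)+d(p,q)+d(q,y):p\in B(u^+,3D),\ q\in B(v^+,3D)\}.
\end{equation}
Choose peripheral cosets $P$, depending on $x$, and $P'$, depending on $y$, with $u,u^+\in B(P,D)$ and $v,v^+\in B(P',D)$. There are boundedly many possibilities, so we may assume that $P$ and $P'$ are fixed.

Suppose $P\ne P'$. By \eqref{cut} and (R2), there is a constant $r'$ such that $d(x,y)$ is the minimum of $d(x,a)+d(a,y)$ over $a\in B(u,r')$. Split the rows and the columns according to the bounded integer-valued functions $d(x,\cdot)-L(x)+L(u)$ and $d(\cdot,y)-L(y)+L(u)$ on this ball. On each block, $K_1$ agrees with
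\begin{equation}\label{rankone}
z^{L(x)-L(u)}\,z^{L(y)-L(u)}\,(z^j-1)
\end{equation}
for a constant $j$ with $|j|\le C$. Since $|z^j-1|\le C\min(1,\theta)$, this kernel has the required weights.

Suppose $P=P'=gH$, where $d(g,u)\le D$. Let $A\cong\Z^n$ have finite index in $H$. Write $u^+=ghs$ and $v^+=gh's'$, with $h,h'\in A$ and with $s,s'$ in a fixed finite set. Split the rows and the columns so that $s$, $s'$ and the functions
$$\alpha(b)=d(x,u^+b)-d(x,u^+),\qquad\beta(b)=d(v^+b,y)-d(v^+,y)$$
on $B(e,3D)$ are fixed. Writing $A$ additively, we may express \eqref{cut} as
$$d(x,y)=d(x,u^+)+f(h'-h)+d(v^+,y),$$
where
$$f(a)=\min_{b,b'}\{\alpha(b)+d(sb,as'b')+\beta(b')\}.$$
Only finitely many functions $f$ occur. They differ from $L|_A$ by bounded functions, and are admissible by Lemma \ref{semi}. The integers $f(-h)-d(u,u^+)$ and $f(h')-d(v,v^+)$ are bounded, so after a last splitting they are constant. Then $K_1$ agrees with the sum of a kernel of the form \eqref{rankone} and
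$$z^{d(x,u^+)}\,z^{d(v^+,y)}\,\big(z^{f(h'-h)}-z^{f(-h)+f(h')}\big).$$
We have $|h|\le C(1+d(u,u^+))$ and $|h'|\le C(1+d(v,v^+))$. So Lemma \ref{flat} gives \eqref{loc}.
\end{proof}

\section{Summation processes}

We first deduce the positive statements.

\begin{proof}[Proof of Theorem \ref{main}]
For $\delta>0$ and $R\ge1$, Laplace inversion gives
$$\Big(1-\frac LR\Big)_+^\delta=\frac{\Gamma(\delta+1)}{2\pi}\int_\R\frac{e^{1+i\eta}}{(1+i\eta)^{\delta+1}}\;e^{-(1+i\eta)L/R}\,d\eta .$$
By Proposition \ref{key}, the completely bounded norm of this function is at most
$$C\int_\R(1+|\eta|)^{k-\delta-1}\log^m(2+|\eta|)\,d\eta ,$$
which is finite when $\delta>k$. The maps $S_R^\delta$ are then uniformly bounded. They converge to the identity on finite sums, hence on all of $C_r^*(G,\sigma)$. The converse is contained in Theorem \ref{lower}, which is proved below.

Taking $w$ real shows that $r^L$ is bounded in multiplier norm as $r\to1^-$. In case b), $G$ has the rapid decay property \cite{DS2}. So Abel--Poisson summation holds by \cite[Proposition 5.8]{BC}. In case a) this is \cite[Example 5.10]{BC}.
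\end{proof}

\begin{remark}
Proposition \ref{key} also gives a criterion for the convergence of partial sums. Integrating $z^{L-n-1}/(1-z)$ over the circle $|z|=e^{-1/n}$, one finds $\|\one[L\le n]\|_{cb}\le Cn^k\log^{m+1}n$ for $n\ge2$. Hence $\sum_{L(g)\le n}\widehat x(g)\Lambda_\sigma(g)\to x$ as soon as the distance from $x$ to the span of $\{\Lambda_\sigma(g):L(g)\le n\}$ is $O(n^{-k-\varepsilon})$ for some $\varepsilon>0$.
\end{remark}

We turn to the obstructions. Let $G$ be any finitely generated group, with a word length $L$, a cocycle $\sigma$, and a subgroup $K=\F_2^k\times\Z^l$, where $k\ge1$ and $l\in\{0,1\}$.

Each factor of $K$ is free, so it lifts to the central extension defined by $\sigma$. The commutator map between two lifted factors is a bicharacter. It becomes trivial once each factor $\F_2$ is replaced by a free subgroup of rank two of its commutator subgroup. We make this replacement. Then $\sigma$ is a coboundary on $K$, and the multiplier norm of $\varphi|_K$ on $C^*_r(K)$ is at most $\tn\varphi\tn$.

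Choose $k$ independent, uniformly distributed, infinite reduced words in $\F_2$. For $\mathbf n\in\Z_{\ge0}^{k+l}$, let $g_{\mathbf n}\in K$ have as its $i$-th coordinate the first $2n_i$ letters of the $i$-th word. If $l=1$, its last coordinate is $n_{k+1}$. The shift on reduced words is mixing. So by Kingman's subadditive ergodic theorem, $L(g_{j\mathbf n})/j$ converges almost surely and in mean to a constant $N(\mathbf n)$.

The function $\mathbf n\mapsto\mathbb E\,L(g_{\mathbf n})$ is subadditive, and $|L(g_{\mathbf n})-L(g_{\mathbf m})|\le C|\mathbf n-\mathbf m|$. It follows that $N$ extends to a convex, Lipschitz, positively homogeneous function on $[0,\infty)^{k+l}$, and that
\begin{equation}\label{lln}
L(g_{\mathbf n})/R\to N(s)\ \text{ in probability when }R\to\infty\text{ and }\mathbf n/R\to s .
\end{equation}
The element $g_{\mathbf n}$ is uniformly distributed on at least $9^{n_1+\dots+n_k}$ points, while balls in $G$ grow at most exponentially. Therefore
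\begin{equation}\label{pos}
N(s)\ge c\,(s_1+\dots+s_k).
\end{equation}

\begin{proposition}\label{smooth}
Let $\phi$ be a bounded continuous function on $[0,\infty)$ such that $\sup_{R\in\N}\tn\phi(L/R)\tn<\infty$. Then the distribution
$$U=\partial_1\cdots\partial_k\big(s_1\cdots s_k\,\phi(N(s))\big)$$
on $(0,\infty)^{k+l}$ is a continuous function.
\end{proposition}

\begin{proof}
Let $\chi_n\in C_r^*(\F_2)$ be the sum of the words of length $n$. The spectrum of $\chi_1$ is $[-2\sqrt3,2\sqrt3]$, and we have $\chi_1^2=\chi_2+4$ and $\chi_1\chi_n=\chi_{n+1}+3\chi_{n-1}$ for $n\ge2$ \cite{FP}. Substitute $\chi_1=2\sqrt3\cos(\xi/2)$. This identifies the $C^*$-algebra generated by the $\chi_{2n}$ with the even continuous functions on the circle. For $n\ge1$, the element $3^{-n}\chi_{2n}$ becomes $p_n=D_n-\frac13D_{n-1}$, where $D_n(\xi)=\sum_{|j|\le n}e^{ij\xi}$. Thus
\begin{equation}\label{dir}
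p_n(0)=\tfrac43(n+1),\qquad p_{n+1}(\xi)-p_n(\xi)=2\cos(n+1)\xi-\tfrac23\cos n\xi\qquad(n\ge1).
\end{equation}
Put $p_0=1$. Let $p_{\mathbf n}$ be the product of the $p_{n_i}(\xi_i)$, $i\le k$, multiplied by $e^{in_{k+1}\xi_{k+1}}$ if $l=1$.

Compose the multiplier $\phi(L/R)$ with the trace-preserving conditional expectation onto the von Neumann algebra generated by the $p_{\mathbf n}$. The resulting maps are uniformly bounded, and send $p_{\mathbf n}$ to $\varphi_R(\mathbf n)p_{\mathbf n}$, where $\varphi_R(\mathbf n)=\mathbb E\,\phi(L(g_{\mathbf n})/R)$. Evaluating at $\xi=0$, we obtain measures $\mu_R$ on the torus, of uniformly bounded norm, such that
$$\varphi_R(\mathbf n)\prod_{i\le k}(n_i+1)=\int p_{\mathbf n}\,d\mu_R\qquad(n_i\ge1).$$
Take one forward difference in each of the first $k$ variables, and call the result $u_R(\mathbf n)$. By \eqref{dir}, we have $u_R(\mathbf n)=\widehat{\nu_R}(\mathbf n)$ for measures $\nu_R$ with $\|\nu_R\|\le C$.

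Let $\psi\in C_c^\infty((0,\infty)^{k+l})$. Summation by parts, \eqref{lln} and bounded convergence give
$$R^{-k-l}\sum_{\mathbf n}\psi(\mathbf n/R)\,u_R(\mathbf n)\longrightarrow\langle U,\psi\rangle .$$
By Poisson's summation formula, the left-hand side has modulus at most $C\|\widehat\psi\|_\infty+o(1)$. Hence $|\langle U,\psi\rangle|\le C\|\widehat\psi\|_\infty$. By the Hahn--Banach theorem, $U$ is the restriction of the Fourier transform of a finite measure on $\R^{k+l}$, and so it is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Choose $k\ge\delta$ such that $G$ contains $\F_2^k$, and take $l=0$. Suppose the conclusion fails. By the uniform boundedness principle, Proposition \ref{smooth} applies to $\phi(s)=(1-s)_+^\delta$. The convex set $\Omega=\{N\le1\}$ is compact by \eqref{pos}, and $U$ vanishes outside it. Hence, for $s\in(0,\infty)^k$,
\begin{equation}\label{int}
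s_1\cdots s_k\,(1-N(s))_+^\delta=(-1)^k\int_{\{y\in\Omega\,:\,y_i\ge s_i\text{ for all }i\}}U(y)\,dy .
\end{equation}
Let $a$ maximize $y_1\cdots y_k$ on $\Omega$. Then all $a_i>0$ and $N(a)=1$, so $U(a)=0$ by continuity. By convexity, $\Omega$ lies in the half-space $\sum y_i/a_i\le k$.

Take $s=(1-\varepsilon)a$. The domain of integration in \eqref{int} then lies within $O(\varepsilon)$ of $a$, so the integral is $o(\varepsilon^k)$. The left-hand side is at least $c\,\varepsilon^\delta$. This contradicts $\delta\le k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
Consider a further condition:
\begin{itemize}
\item[iv)] there are no disjoint commuting subsets $J,J'\subseteq S$ such that $W_J$ contains $\F_2$ and $W_{J'}$ is infinite.
\end{itemize}
Caprace \cite[Corollary D]{Cap} proved that iii) holds if any two commuting subsets of $S$ which both generate infinite groups generate together a virtually abelian group. In view of (C2), this shows that iv) implies iii). Condition iii) implies i) by Theorem \ref{main}, and implies ii) by the last sentence of Section 2. Clearly ii) implies iv). It remains to show that i) fails when iv) fails.

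Let $J,J'$ violate iv). Let $\Sigma$ be the union of all finite subgroups of the form $W_I$, $I\subseteq S$, and let $L$ be the word length defined by $\Sigma$. We claim that
$$L(gh)=\max(L(g),L(h))\qquad(g\in W_J,\ h\in W_{J'}).$$
The nearest-point projection $W\to W_J$ for the standard metric maps residues onto residues \cite[Section 5.3]{AB}, hence finite residues onto finite residues. It is therefore $1$-Lipschitz for the word metrics defined by $\Sigma$ and $\Sigma\cap W_J$. It sends $gh$ to $g$. So $L(gh)\ge L(g)$, and $g$ has a shortest expression with letters in $\Sigma\cap W_J$. The same holds for $h$. As $(\Sigma\cap W_J)(\Sigma\cap W_{J'})\subseteq\Sigma$, the claim follows.

Let $h\in W_{J'}$ be a product of two reflections which has infinite order. Counting the walls of the dihedral group they generate gives $L(h^n)\ge cn-C$. Take $K=\F_2\times\langle h\rangle$ with $\F_2\subseteq W_J$. Then $N(s_1,s_2)=\max(as_1,bs_2)$ with $a,b>0$. The function $\partial_1(s_1e^{-N(s)})$ has a jump along the ray $as_1=bs_2$. By Proposition \ref{smooth}, $\sup_{R\in\N}\tn e^{-L/R}\tn=\infty$. So Abel--Poisson summation fails, by the uniform boundedness principle.
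\end{proof}

Our last example shows that polynomial growth is not a sufficient condition on the peripheral subgroups in Theorem \ref{main}.

\begin{example}\label{heis}
Let $G$ be the integer Heisenberg group, with its usual generators $a,b$ and the corresponding word length $L$. Let $\sigma=1$. We show that the multipliers $e^{-L/R}$, $R\in\N$, are unbounded. The same then holds for the free product $G*\Z$ with the obvious generators.

By \cite{Bla}, we have $L(a^p[a,b]^q)=p+2\lceil q/p\rceil$ for $p>0$ and $0<q\le p^2$. On the subgroup $\langle a,[a,b]\rangle\cong\Z^2$, the multiplier norm is the $L^1$-norm $\|\cdot\|_A$ of the Fourier transform. Choose $\psi_1\in C_c^\infty((1,4))$ equal to $1$ on $[2,3]$, and $\psi_2\in C_c^\infty((0,1))$ with integral $1$. Put $\Psi_R(p,q)=\psi_1(p/R)\psi_2(q/R^2)$. Both $\Psi_R$ and $\Psi_Re^{(p+2q/p)/R}$ are fixed test functions of $(p/R,q/R^2)$, so they have bounded $A$-norm.

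Suppose the multipliers were bounded. Then $\Psi_R\exp(-2\{-q/p\}/R)$ would have bounded $A$-norm, where $\{\cdot\}$ is the fractional part. Expand the exponential to first order. The remainder has $\ell^2$-norm $O(R^{-1/2})$, so
$$\big\|\Psi_R\cdot\{-q/p\}\big\|_A=O(R).$$

On the other hand, let $F_p$ be the Fourier transform of this function in the variable $q$. The $A$-norm is at least $c\int\sup_p|F_p(\xi)|\,d\xi$. For $0<j<p$, the Fourier coefficient of the periodic function $q\mapsto\{-q/p\}$ at the frequency $2\pi j/p$ has modulus $(2p\sin(\pi j/p))^{-1}\ge(2\pi j)^{-1}$. Let $R$ be large, $2R\le p\le3R$ and $j\le R$. Since $\widehat{\psi_2}$ decays rapidly, $|F_p|\ge cR^2/j$ on an interval of length $cR^{-2}$ around $2\pi j/p$. For small $c$, the intervals belonging to distinct reduced fractions $j/p$ are disjoint. If $j$ is prime, at least $R/4$ of these values of $p$ are prime to $j$. So the $A$-norm is at least $cR\sum_{j\le R,\ j\text{ prime}}1/j$, which is not $O(R)$.
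\end{example}

\end{document}
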